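# Where the Allermann–Rau and Mikhalkin intersection products exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz and Rau proved that the Allermann–Rau and Mikhalkin intersection products agree on $\mathbb R^n$. We extend this comparison to an arbitrary tropical variety $X\subset\mathbb R^n$. With rational coefficients, the diagonal of every tropical fan is cut out by Cartier divisors, and the two constructions agree on all Cartier cycles. Each is well defined on all cycles exactly when the other is, namely when the local Chow rings satisfy Poincaré duality. For hypersurfaces and their stable self-intersections, we show that this happens exactly when certain toric $g$-numbers of the dual subdivision vanish.

## 1. Introduction

### Previous results

Mikhalkin [Mi] intersects tropical cycles by moving them. Allermann and Rau [AR] do so by cutting out the diagonal. Katz [Ka, Theorem 4.4, Proposition 5.6] and Rau [Ra] proved that the two products agree on $\mathbb R^n$; see also [JY]. The strongest extensions I know are the following.

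* Products on matroid fans, and hence on tropical manifolds, were constructed by Shaw [Sh] and François–Rau [FR], extending Allermann [Al]. Shaw splits cycles in the style of a moving lemma. François and Rau cut out the diagonal.
* Every fan cycle in a matroid fan is cut out from the ambient space (Esterov [Es], François [Fr]). Cycles and cocycles on tropical manifolds are dual (Gross–Shokrieh [GS], building on [AHK]).
* Chow-ring Poincaré duality, which formally yields a product, also holds for quasilinear fans and tropical homology manifolds (Amini–Piquerez [AP1, AP2], Schock [Sc]).

These are sufficient conditions. For singular fans, Esterov [Es, §4] made conjectures about diagonals and products, in a framework allowing polynomial weights, assuming irreducibility and a regularity condition in codimension one.

### The two recipes

Let $N$ be a lattice of rank $n$ and $V=N\otimes\mathbb R$. A *cycle* is a finite, pure-dimensional, balanced polyhedral complex in $V$ with rational slopes and **weights in $\mathbb Q$**. We write $A\cdot B$ or $AB$ for stable intersection in $V$. We write $A_p$ for the fan cycle that describes $A$ near $p$. The point $p$ is *regular* for $A$ if $A_p$ is a linear space $T_A$ with a weight $m_A\ne0$. In that case put $N_A=N\cap T_A$.

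A *tropical variety* is a nonzero cycle $X$ with positive integer weights. Let $d=\dim X$. A cycle is *in $X$* if its support lies in $|X|$. The *local fans* of $X$ are the $X_p$ with $p\in|X|$. A local fan of a local fan is again a local fan of $X$.

As in [Ka, §5], products are computed on local fans. Let $F$ be a local fan, and let $A,B$ be fan cycles in $F$ of dimensions $a,b$. Put $c=a+b-d$, and let $\delta:V\to V\times V$ be the diagonal.

**The Allermann–Rau recipe.** Choose a fan cycle $\Theta$ of codimension $d$ in $V\times V$ such that
$$\Theta\cdot(F\times F)=\delta_*F.\tag{1}$$
Output $\mathrm{pr}_{1*}(\Theta\cdot(A\times B))$.

Every fan cycle is a polynomial in piecewise linear functions. So (1) says that a linear combination of products of Cartier divisors cuts out the diagonal.

**The Mikhalkin recipe.** A *displacement* of $A$ is a cycle $A'$ in $F$, not necessarily a fan, whose recession cycle $\operatorname{rec}A'=\lim_{t\to0^+}tA'$ equals $A$. Call $A',B'$ *transverse* if, outside a polyhedral set of dimension $<c$, every point of $|A'|\cap|B'|$ is regular for $A',B',F$ and satisfies $T_{A'}+T_{B'}=T_F$. Giving these points the weight
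$$\frac{m_{A'}m_{B'}}{m_F}\,[N_F:N_{A'}+N_{B'}]\tag{2}$$
defines a weighted complex $A'\cap_FB'$. Choose transverse displacements for which this complex is balanced. Output $\operatorname{rec}(A'\cap_FB')$.

For $F=V$, the original definitions are the choices $\Theta=\prod_i\max(0,y_i-x_i)$ and $(A',B')=(A,B+v)$. A recipe is *well defined on $F$* if, for all $A,B$, the choices can be made and the output does not depend on them.

### New results

For fan cycles $W,B$, write $W\mid B$ if $B=GW$ for some fan cycle $G$ in $V$. A cycle $A$ in $X$ is *Cartier* if $X_p\mid A_p$ for all $p$.

**Theorem A.** For every fan cycle $F$, equation (1) has a solution.

No smoothness or irreducibility is assumed. Rational coefficients are needed already for a point of weight 2.

**Theorem B.** On every tropical variety $X$, the Cartier cycles form a commutative ring with unit $X$, under a product determined by
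$$(A*B)_p=G\cdot B_p\quad\text{whenever }A_p=G\cdot X_p .$$
Let $A,B$ be Cartier fan cycles in a local fan $F$. Then:

1. The Allermann–Rau recipe gives $A*B$ for every $\Theta$.
2. Transverse Cartier displacements exist. For every such pair, $A'\cap_FB'$ is balanced and has recession cycle $A*B$.

**Theorem C.** For a tropical variety $X$, the following are equivalent. Each condition is imposed on all local fans $F$ of $X$.

1. The Allermann–Rau recipe is well defined on $F$.
2. The Mikhalkin recipe is well defined on $F$.
3. The fan cycles in $F$ carry some bilinear product $\circ$ with $F\circ B=B$ and $(\varphi\cdot A)\circ B=\varphi\cdot(A\circ B)$ for all conewise linear functions $\varphi$ with rational slopes.
4. $F$ divides every fan cycle in $F$.
5. For every unimodular fan $\Sigma$ with support $|F|$, the pairings $\mathrm{CH}^k(\Sigma)\times \mathrm{CH}^{d-k}(\Sigma)\to\mathbb Q$ defined by $F$ on the rational Chow ring are perfect.

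When these hold, both recipes and every product as in (3) equal $*$.

Next let $f$ be a tropical polynomial whose Newton polytope has dimension at least $r\ge1$. Let $X=f^r\cdot V$ be the $r$-fold stable self-intersection of its hypersurface, so $d=n-r$. For a polytope $P$, let $g_j(P^*)$ be the $j$-th toric $g$-number of the polar polytope. It depends only on the face lattice. By a theorem of Kalai [Br], it vanishes if and only if $g_j(P)$ does.

**Theorem D.** The variety $X=f^r\cdot V$ satisfies the conditions of Theorem C if and only if
$$g_j(P^*)=0\ \text{ for every cell $P$ of dimension $r+2j-1$ in the subdivision dual to $f$}\tag{$G_j$}$$
holds for all $j\ge1$. More precisely:

1. Let $s\ge0$. Every local fan $F$ divides all fan cycles of codimension at most $s$ in $F$ if and only if $(G_1),\dots,(G_{s+1})$ hold.
2. Suppose $f$ is the support function of an $n$-dimensional lattice polytope $P$ whose proper faces satisfy all $(G_j)$. If $d$ is even, the space of fan cycles in $X$ modulo multiples of $X$ is zero. If $d=2j-1$, it has dimension $g_j(P^*)$ and is spanned by $j$-dimensional cycles.

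The case $X=V$ of Theorem B contains the Katz–Rau theorem, which we use as an input. The implications (5)⇒(4)⇒(3) of Theorem C are formal and essentially known. What is new is the unconditional Theorems A and B, the converses in Theorem C, and the classification in Theorem D. Section 7 gives products on large families of fans that are not tropical homology manifolds.

## 2. Preliminaries

We use the following standard facts.

**(S1)** [FS, Ka, Ra] Under stable intersection, fan cycles form the graded ring $\mathcal Z=\bigcup_\Delta \mathrm{CH}(\Delta)$, where $\Delta$ runs over complete unimodular fans. Here $\mathrm{CH}(\Delta)=H^{2*}(Y_\Delta,\mathbb Q)$ is the Chow ring of the toric variety $Y_\Delta$. The weight of a class on a cone $\tau$ is its degree on the orbit closure $V(\tau)$. The ring $\mathrm{CH}(\Delta)$ satisfies Poincaré duality. It is generated by the conewise linear functions on $\Delta$, which act on cycles by taking divisors.

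**(S2)** [AR, Ra] Stable intersection is local: $(AB)_p=A_pB_p$. Also $(G\times G')(A\times B)=GA\times G'B$. For fan cycles, the projection formula gives $(G\times G')\cdot\delta_*C=\delta_*(GG'C)$.

**(S3)** [AHR, §5] The recession cycle commutes with sums, Cartesian products and stable intersections.

**(S4)** [DP] Any complete rational fan is refined by a fan obtained from a given complete unimodular fan by successive stellar subdivisions of two-dimensional cones.

**Lemma 1.** Let $W,B\in \mathrm{CH}(\Delta)$. The following are equivalent:

* (a) $W\mid B$.
* (b) Every $g\in\mathcal Z$ with $gW=0$ has $gB=0$.
* (c) Every $g\in \mathrm{CH}(\Delta)$ with $gW=0$ has $gB=0$.
* (d) $B\in \mathrm{CH}(\Delta)\,W$.

*Proof.* The implications (d)⇒(a)⇒(b)⇒(c) are clear. By Poincaré duality, the ideal $\mathrm{CH}(\Delta)W$ is the orthogonal complement of the annihilator of $W$. This gives (c)⇒(d). ∎

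**Lemma 2.** Let $F,G,B$ be weighted rational linear spaces with $T_B\subset T_F$ and $T_G+T_B=V$. Then $GF$ and $B$ are transverse in $F$, and $(GF)\cap_FB=GB$.

*Proof.* The modular law gives $(T_G\cap T_F)+T_B=T_F$ and
$$N_F/\big((N_G\cap N_F)+N_B\big)\cong(N_G+N_F)/(N_G+N_B).$$
The weight of $GF$ is $m_Gm_F[N:N_G+N_F]$. Hence (2) equals $m_Gm_B[N:N_G+N_B]$. ∎

## 3. The diagonal

The next lemma is a local-to-global principle for divisibility. Induction over blow-ups is used to prove duality in [AHK, GS, AP2]. Here we apply it to annihilators, without assuming any duality for $W$.

**Lemma 3.** Let $W\in \mathrm{CH}(\Delta)$ and $B\in\mathcal Z$ be fan cycles. Suppose that

* (i) $W_q\mid B_q$ for every $q\neq0$, and
* (ii) every $g\in \mathrm{CH}(\Delta)$ with $gW=0$ has $gB=0$.

Then $W\mid B$.

*Proof.* By (S4) and Lemma 1, it suffices to show that (ii) passes to the stellar subdivision $\Delta'$ of $\Delta$ at a cone $\sigma=\langle u_1,u_2\rangle$.

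Let $x_i$ be the conewise linear function on $\Delta$ equal to 1 at $u_i$ and 0 on the other rays. Then $x=\min(x_1,x_2)$ is the corresponding function on $\Delta'$ for the new ray. Since $\sigma\notin\Delta'$, we have $(x_1-x)(x_2-x)=0$. Hence
$$\mathrm{CH}(\Delta')=\mathrm{CH}(\Delta)+x\,\mathrm{CH}(\Delta).$$
Push-forward $\pi_*$ along the blow-up is $\mathrm{CH}(\Delta)$-linear, with $\pi_*1=1$ and $\pi_*x=0$. The quadratic relation then gives $\pi_*x^2=-x_1x_2$.

Suppose $(g+xh)W=0$, with $g,h\in \mathrm{CH}(\Delta)$ homogeneous. Applying $\pi_*$ gives $gW=0$. So $gB=0$ by (ii), and $xhW=0$. Multiplying by $x$ and applying $\pi_*$ gives $x_1x_2hW=0$. Thus $hW$ has weight zero on every cone containing $\sigma$.

Let $\Omega$ be the union of the relative interiors of the cones of $\Delta$ containing $\sigma$. It does not contain $0$. For $q\in\Omega$ we have shown $h_qW_q=0$, so $h_qB_q=0$ by (i). Therefore $|hB|$ misses $\Omega$. The function $x$ vanishes outside $\Omega$, so its divisor on $hB$ is zero. Hence $(g+xh)B=0$. ∎

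**Proof of Theorem A.** We prove $(F\times F)\mid\delta_*F$ by induction on $n$. The case $n=0$ is clear. Choose $\Delta$ with $F\in \mathrm{CH}(\Delta)$. We apply Lemma 3 to $\Delta\times\Delta$, with $W=F\times F$ and $B=\delta_*F$.

For (i), let $q=(v,w)\ne0$. If $v\ne w$, then $B_q=0$. If $v=w\ne0$, then $F_v$ is invariant under translation by the span of the cone of $\Delta$ containing $v$ in its relative interior. This is a nonzero rational subspace. After splitting the lattice, we get $F_v=F'\times\mathbb R$ with $F'$ a fan cycle in $\mathbb R^{n-1}$. Then
$$W_q=(F'\times F')\times\mathbb R^2,\qquad B_q=\delta_*F'\times\delta_*\mathbb R .$$
So $W_q\mid B_q$ by induction and (S2).

For (ii), put $C=\mathrm{CH}(\Delta)$ and let $K\subset C$ be the annihilator of $F$. The kernel of multiplication by $F\otimes F$ on $\mathrm{CH}(\Delta\times\Delta)=C\otimes C$ is $K\otimes C+C\otimes K$. If $g$ or $h$ lies in $K$, then $(g\times h)\cdot\delta_*F=\delta_*(ghF)=0$. ∎

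## 4. Proof of Theorem B

**The product.** Write $A_p=GX_p$ and $B_p=G'X_p$. The cycle
$$C_p=GB_p=GG'X_p=G'A_p$$
depends on neither $G$ nor $G'$. By locality, $C_{p+q}=(C_p)_q$ for all small $q$, so these germs patch together. Choose a polyhedral decomposition in which $X,A,B$ are weighted subcomplexes. Then $C_p$ is constant along each open cell. So the germs define a finite balanced subcomplex $A*B$, supported in $|A|\cap|B|$. The ring axioms follow from the formula $C_p=GG'X_p$.

**Part 1.** Let $\Theta$ satisfy (1). We claim that for all Cartier cycles $A',B'$ in $F$, whether fans or not,
$$\Theta\cdot(A'\times B')=\delta_*(A'*B').\tag{3}$$
At a point $(x,y)$, write $A'_x=GF_x$ and $B'_y=G'F_y$. The local fan of the left side is
$$(G\times G')\cdot\Theta_{(x,y)}\cdot(F_x\times F_y)=(G\times G')\cdot(\delta_*F)_{(x,y)} .$$
This is $0$ if $x\neq y$, and $\delta_*(GG'F_x)$ if $x=y$. This proves (3), and hence part 1.

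**Part 2, existence.** Write $A=GF$ and $B=G'F$. Put
$$A'=(G+v)\cdot F,\qquad B'=(G'+w)\cdot F .$$
These are Cartier cycles in $F$, and they are displacements by (S3). For generic $(v,w)$, any three open cells of $G+v$, $G'+w$ and $F$ that meet have independent normal spaces. So, outside a set of dimension $<c$, every common point lies in the interiors of three facets. At such a point $A'$ and $B'$ are regular, and $T_{A'}+T_{B'}=T_F$ by a dimension count.

**Part 2, independence.** Let $A',B'$ be any transverse Cartier displacements, and let $x$ be a point where (2) is defined. Let $T_G$ be the sum of $T_{A'}$ and a rational complement of $T_F$. Weight it so that $GF_x=A'_x$. By Lemma 2, the weight of $A'*B'$ at $x$ is (2).

The cycle $A'*B'$ is $c$-dimensional and supported in $|A'|\cap|B'|$. Hence $A'\cap_FB'=A'*B'$, which is balanced. Choose $\Theta$ by Theorem A and take recession cycles in (3):
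$$\delta_*\operatorname{rec}(A'*B')=\Theta\cdot(A\times B)=\delta_*(A*B).\qquad∎$$

## 5. Proof of Theorem C

**(4)⇒(1), (2), (3).** Condition (4) also holds for the local fans of $F$. So every cycle in $F$ is Cartier, and Theorems A and B apply.

**(3)⇒(4).** By (S1), $(GF)\circ B=G\cdot(F\circ B)=GB$ for all $G\in\mathcal Z$. Thus $GF=0$ implies $GB=0$, and $F\mid B$ by Lemma 1. The same formula then shows $\circ=*$.

**(1)⇒(4).** Suppose $F\nmid B$ for a $b$-dimensional fan cycle $B$ in $F$. By Lemma 1, there is a homogeneous $g$ with $gF=0$ and $gB\ne0$. By Poincaré duality, we may replace $g$ by a multiple so that $gB=\lambda[0]$ with $\lambda\ne0$. Then $g$ has codimension $b$.

Some product of $d$ conewise linear functions is nonzero on $F$, so there is $h$ of codimension $d-b$ with $hF\neq0$. If $\Theta$ solves (1), so does $\Theta+h\times g$. On the pair $(F,B)$, the two outputs differ by $\lambda\,hF\neq0$.

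**(2)⇒(4).** Let $B$ be a $b$-dimensional fan cycle in $F$. Let $G$ be a fan cycle with $GF=0$. By Lemma 1 we must show $GB=0$, and we may assume $\operatorname{codim}G\le b$.

By balancing, a $d$-dimensional cycle in $F$ has constant weight on each maximal cone, so it is a fan. Hence the only displacement of $F$ is $F$. Applying (2) to the pair $(F,B)$ gives a displacement $B'$ of $B$ that lies in the regular locus of $F$ outside a set of dimension $<b$.

Put $A'=(G+v)F$ with $v$ generic. By (S3), this is a displacement of the zero cycle. Outside a set of dimension $<b-\operatorname{codim}G$, every point of $|G+v|\cap|B'|$ is regular for $G+v$, $B'$ and $F$, and satisfies $T_G+T_{B'}=V$. By Lemma 2, $A'$ and $B'$ are transverse and
$$A'\cap_FB'=(G+v)\cdot B'.$$
This is balanced, with recession cycle $GB$. The pair $(0,B')$ is another transverse displacement of $(0,B)$, and it gives the output $0$. Therefore $GB=0$.

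**(4)⇔(5).** Extend $\Sigma$ to a complete unimodular fan $\Delta$. The restriction $\mathrm{CH}(\Delta)\to \mathrm{CH}(\Sigma)$ is surjective. The $k$-dimensional cycles made of cones of $\Sigma$ form the dual space of $\mathrm{CH}^k(\Sigma)$ [AHK, Proposition 5.6]. By Lemma 1, $F$ divides all of them exactly when the map $\mathrm{CH}^{d-k}(\Sigma)\to \mathrm{CH}^k(\Sigma)^*$ is surjective. Surjectivity for all $k$ is equivalent to perfectness for all $k$. Finally, every fan cycle in $F$ is made of cones of some such $\Sigma$. ∎

**Remark (integer weights).** When Theorem C applies, $*$ preserves integral fan cycles in $F$ if and only if each of them is $GF$ with $G$ integral. Sufficiency is clear. For necessity, let $B$ be integral of dimension $d-k$ on $\Sigma$. Then $A\mapsto\deg(A*B)$ is an integral functional on $\operatorname{Hom}(\mathrm{CH}^k(\Sigma;\mathbb Z),\mathbb Z)$. So it equals $A\mapsto\deg(GA)$ for some $G\in \mathrm{CH}^k(\Delta;\mathbb Z)$. Taking $A=hF$ gives $\deg(hB)=\deg(hGF)$ for all $h\in \mathrm{CH}^{d-k}(\Delta;\mathbb Z)$. Hence $B=GF$.

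## 6. Proof of Theorem D

### 6.1 Tools

For a complex toric variety $Y$, let $I_Y$ be its rational intersection complex, normalized to be $\mathbb Q$ in degree 0 on the torus. A lattice polytope $Q$ of dimension $m$ defines a projective toric variety $Y_Q$ with an ample line bundle $L$. Put $\ell=c_1(L)$. The orbit closures of $Y_Q$ are the $Y_{Q'}$ for faces $Q'$ of $Q$. We use these known results.

**(T1)** [BBD, Fi, DL] The map $\ell^i:IH^{m-i}(Y_Q)\to IH^{m+i}(Y_Q)$ is an isomorphism. For $j\le m/2$, we have $\dim IH^{2j}(Y_Q)-\dim IH^{2j-2}(Y_Q)=g_j(Q^*)$.

**(T2)** [Fi, DL, CMM] On each orbit $O$, the sheaf $\mathcal H^i(I_Y)$ is constant. It is zero for odd $i$ and of Hodge type $(i/2,i/2)$ for even $i$. If $O$ is not open, it is zero for $i\ge\operatorname{codim}O$.

**(T3)** [CMM, Theorem 5.1] Let $\pi:Y_\Delta\to Y_P$ be a toric map induced by a surjection of lattices, with $Y_\Delta$ smooth and projective. Then $R\pi_*\mathbb Q$ is a direct sum of complexes $I_{Y_Q}[-2i]$, with $Q$ a face of $P$ and $i\ge0$. The summand $I_{Y_P}$ occurs. If $\pi$ is birational, it is the only summand with $Q=P$.

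**(T4)** [BBD, Sa] The complexes below underlie complexes of mixed Hodge modules. The functors $\mathrm{Gr}^W_w$ are exact, and pure modules are semisimple. For a locally closed embedding $\iota$, the functor $\iota_!$ does not increase weights and is right exact for the perverse $t$-structure. It is exact if $\iota$ is affine. Perverse cohomology is written ${}^pH^i$.

Fix $r$. Let $Y_Q^{<r}$ be the union of the orbits of dimension $<r$. Since $\ell^r$ vanishes on it, we may define
$$\mathcal N^k(Q)=\frac{\ker\big(IH^{2k}(Y_Q)\to H^{2k}(Y_Q^{<r},I_{Y_Q})\big)}{\ell^r\,IH^{2k-2r}(Y_Q)} .$$

**Proposition 4.** Let $m=\dim Q$.

* (a) If $m<r$ or $2k\ge m+r$, then $\mathcal N^k(Q)=0$.
* (b) If $m=r+2j-1$ and $k=r+j-1$ with $j\ge1$, then $\dim\mathcal N^k(Q)=g_j(Q^*)$.
* (c) If the faces of $Q$, including $Q$, satisfy $(G_j)$ for $1\le j\le k-r+1$, then $\mathcal N^k(Q)=0$.

For $r=1$, part (c) was suggested by Braden's exact sequences lifting Stanley's convolution identity [Br, §4]. The proof below does not use them.

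### 6.2 Proposition 4 implies Theorem D

The local fans of $X$ are $F=h_P^r\cdot V$, where $P$ is a cell of dimension at least $r$ and $h_P$ is its support function. The fan $F$ consists of the normal cones of the $r$-dimensional faces of $P$, weighted by their normalized volumes.

Let $\Delta$ be a projective unimodular fan refining the normal fan of $P$. Every fan cycle lives on some such $\Delta$. Let $\pi:Y_\Delta\to Y_P$ be the induced map. Then $F=\pi^*\ell^r$ in $\mathrm{CH}(\Delta)$. The set $E=\pi^{-1}(Y_P^{<r})$ is the union of the $V(\tau)$ with $\tau\not\subset|F|$.

A class $\gamma\in H^{2k}(Y_\Delta)$ is a cycle in $F$ exactly when it has degree zero on all $k$-dimensional orbit closures in $E$. The homology of each $V(\tau)$ is spanned by orbit closures. So this means that $\gamma$ restricts to zero on $\widetilde E=\bigsqcup_{\tau\not\subset|F|}V(\tau)$.

Now $Y_\Delta$ and $\widetilde E$ are smooth and proper, and $\widetilde E\to E$ is surjective. By [De, Proposition 8.2.7], the restrictions from $H^*(Y_\Delta)$ to $E$ and to $\widetilde E$ therefore have the same kernel. By Lemma 1, the space of cycles in $F$ that lie in $\mathrm{CH}^k(\Delta)$, modulo those divisible by $F$, is
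$$\frac{\ker\big(H^{2k}(Y_\Delta)\to H^{2k}(E)\big)}{\ell^r\,H^{2k-2r}(Y_\Delta)}\;\cong\;\bigoplus\mathcal N^{k-i}(Q).\tag{4}$$
The sum runs over the summands $I_{Y_Q}[-2i]$ in (T3). The isomorphism holds because a decomposition of $R\pi_*\mathbb Q$ respects the action of $\ell$ and, by proper base change, restriction to $E$.

Cycles of codimension at most $s$ in $F$ correspond to $r\le k\le r+s$. If $(G_1),\dots,(G_{s+1})$ hold, then (4) vanishes in this range by Proposition 4(c). If a cell $P$ violates $(G_j)$ with $j\le s+1$, then for $k=r+j-1$ the summand $\mathcal N^k(P)$ is nonzero by Proposition 4(b). This proves part 1, and with it the main assertion.

In part 2, $\pi$ is birational, and proper faces contribute nothing by (c). So (4) equals $\mathcal N^k(P)$ for every $\Delta$. The transition maps under refinement are injective by Lemma 1, so they are isomorphisms. By (a) and (c), $\mathcal N^k(P)$ vanishes unless $2k=n+r-1$. In that case $d=2j-1$ with $j=n-k$, and (b) gives its dimension. ∎

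### 6.3 Proof of Proposition 4(a) and (b)

Write $Y=Y_Q$. If $m<r$, then $Y^{<r}=Y$ and the kernel is zero. If $2k\ge m+r$, then $\ell^r$ maps onto $IH^{2k}(Y)$ by (T1). This proves (a).

In (b) we have $2k=m+r-1$, $m-k=j$ and $k-r=j-1$. By (T1), $\ell^r$ is injective on $IH^{2k-2r}(Y)$ and $\dim IH^{2k}(Y)=\dim IH^{2j}(Y)$. Hence
$$\dim IH^{2k}(Y)/\ell^rIH^{2k-2r}(Y)=g_j(Q^*).\tag{5}$$
For an orbit $O$ of dimension $t<r$, (T2) gives $H_c^i(O,I_Y)=0$ for $i>2t+(m-t-1)$. This bound is at most $m+r-2<2k$. So $H^{2k}(Y^{<r},I_Y)=0$, and (b) follows from (5). ∎

### 6.4 Proof of Proposition 4(c)

By (a), we may assume $m\ge r$ and $2k<m+r$. We realize $\mathcal N^k(Q)$ inside a stalk of an intersection complex, and then kill it using weights.

**Step 1: a cone.** Let $U$ be the affine toric cone over $Y\times\mathbb P^{r-1}$, polarized by $L\boxtimes\mathcal O(1)$. It has dimension $m+r$. Let $o$ be its vertex and $U^\circ=U\setminus\{o\}$. Then $U^\circ$ is the complement of the zero section in $(L^{-1})^{\oplus r}$. The projection $\rho:U^\circ\to Y$ is smooth, so $I_U|_{U^\circ}=\rho^*I_Y$.

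For a constructible complex $K$ on $Y$, there is a Gysin sequence
$$H^{i-2r}(Y,K)\xrightarrow{\pm\ell^r}H^i(Y,K)\xrightarrow{\rho^*}H^i(U^\circ,\rho^*K)\to H^{i-2r+1}(Y,K)\xrightarrow{\pm\ell^r}H^{i+1}(Y,K).\tag{6}$$
For $K=I_Y$ and $i<m+r$, the last map is injective by (T1).

Scaling contracts $U$ to $o$. So a complex constructible along torus orbits has global cohomology equal to its stalk cohomology at $o$. The costalk of $I_U$ at $o$ vanishes in degrees $\le m+r$. Therefore
$$\mathcal H^i(I_U)_o\cong IH^i(U)\cong IH^i(U^\circ)\cong IH^i(Y)/\ell^rIH^{i-2r}(Y)\qquad(i<m+r).\tag{7}$$
In particular, $\mathcal H^{2k}(I_U)_o$ is pure of weight $2k$ and contains $\mathcal N^k(Q)$.

For a mixed Hodge module $M$ on $U$, let $\mu_w(M)$ be the largest summand of $\mathrm{Gr}^W_wM$ supported at $o$. By (T4), $\mu_w$ is an exact functor.

**Step 2: one stratum.** Let $O\subset Y$ be an orbit of dimension $t\ge r$, corresponding to a face $Q'$. Let $\iota:S=\rho^{-1}(O)\to U$ be the inclusion, and put $e=\dim S=t+r$ and $M=\iota_!\mathbb Q_S$. We claim that
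$$\mu_{2u}\big({}^pH^{2u+1}M\big)=0\quad\text{for every integer }u\le k.\tag{8}$$

*Case $2u+1>e$.* Here ${}^pH^{2u+1}M=0$, by right exactness of $\iota_!$.

*Case $2u+1<e$.* The embedding $S\to U^\circ$ is a base change of $O\to Y$, so it is affine. Thus $M[e]$ is perverse on $U^\circ$, and ${}^p\tau_{<e}M$ is supported at $o$. The costalk functor at $o$ is left exact, and $M_o=0$. Hence, as mixed Hodge structures,
$${}^pH^{2u+1}M\cong H^{2u+1}_{\{o\}}(U,M)\cong H^{2u}(U^\circ,M).$$

Apply (6) with $K$ the extension by zero of $\mathbb Q_O$. For the torus $O$, the group $H^i_c(O)$ vanishes for $i<t$ and is otherwise pure of weight $2(i-t)$. Since $2u-2r+1<t$, the group $H^{2u}(U^\circ,M)$ is a quotient of $H_c^{2u}(O)$. This has weight $2u$ only if $u=t$. But $2u<t+r\le2t$. So (8) holds.

*Case $2u+1=e$.* Now $t=r+2j-1$ with $j=u-r+1$. Since $t\ge r$ and $u\le k$, we have $1\le j\le k-r+1$. By hypothesis, $g_j(Q'^*)=0$. The closure $\bar S$ is the cone of Step 1 built from $Q'$. So (5) and (7), applied to $Q'$, give
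$$\mathcal H^{e-1}(I_{\bar S})_o=0 .$$

The module $M^0={}^pH^eM$ has weights at most $e$. By adjunction, it has no nonzero quotient supported on $\bar S\setminus S$. Hence $\mathrm{Gr}^W_eM^0=I_{\bar S}[e]$. In the category of perverse sheaves we get an exact sequence
$$0=\operatorname{Hom}(M^0,\mathbb Q_o)\to\operatorname{Hom}(W_{e-1}M^0,\mathbb Q_o)\to\operatorname{Ext}^1(I_{\bar S}[e],\mathbb Q_o).$$
The last group is dual to $\mathcal H^{e-1}(I_{\bar S})_o$, so it is zero. Since $\mu_{e-1}(M^0)$ is a quotient of $W_{e-1}M^0$ supported at $o$, it vanishes. This proves (8).

By (T2), $I_U|_S$ is an iterated extension of complexes $\mathbb Q_S(-i)[-2i]$ with $i\ge0$. Applying (8) with $u=k-i$ gives
$$\mu_{2k}\big({}^pH^{2k+1}\iota_!(I_U|_S)\big)=0.\tag{9}$$

**Step 3: removing the strata.** For $r-1\le t\le m$, let $U_t$ be the union of $o$ and the preimages of the orbits of $Y$ of dimension at most $t$. This set is closed. Let $J_t$ be the restriction of $I_U$ to $U_t$, extended by zero. For $t\ge r$ there is a distinguished triangle
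$$\bigoplus_{\dim O=t}\iota_!\big(I_U|_{\rho^{-1}O}\big)\to J_t\to J_{t-1}\xrightarrow{+1}.$$
By (9), the map $\mu_{2k}({}^pH^{2k}J_t)\to\mu_{2k}({}^pH^{2k}J_{t-1})$ is surjective.

The complex $J_m=I_U$ has perverse cohomology only in degree $m+r>2k$. It follows that $\mu_{2k}({}^pH^{2k}J_{r-1})=0$. Restriction to $o$ gives a morphism of mixed Hodge modules
$$\alpha:{}^pH^{2k}J_{r-1}\to\mathcal H^{2k}(I_U)_o .$$
Its target is pure of weight $2k$ and supported at $o$. By exactness of $\mu_{2k}$, we conclude that $\alpha=0$.

**Step 4: conclusion.** Let $\xi\in\mathcal N^k(Q)$, viewed in $IH^{2k}(U)$ through (7). Let $\xi'\in H^{2k}(U,J_{r-1})$ be its image. The restriction of $\xi'$ to $U^\circ$ lies in $H^{2k}(\rho^{-1}Y^{<r},\rho^*I_Y)$. It is the pull-back of the restriction to $Y^{<r}$ of a representative of $\xi$, so it is zero.

Hence $\xi'$ lifts to
$$H^{2k}_{\{o\}}(U,J_{r-1})=\operatorname{Hom}(\mathbb Q_o[-2k],J_{r-1}).$$
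Applying ${}^pH^{2k}$ to such a lift shows that $\xi$ lies in the image of $\alpha$. Thus $\xi=0$. ∎

## 7. Examples

**Simplicial polytopes.** Simplices have $g_j=0$ for all $j\ge1$. Let $P$ be any $n$-dimensional simplicial lattice polytope. By Theorem D, both recipes are well defined and agree on every even-dimensional skeleton $h_P^r\cdot V$ of its normal fan.

In particular, this covers the hypersurface of $P$ whenever $n$ is odd. Unless $P$ is a simplex, that hypersurface is not a tropical homology manifold (compare [Ak]). Indeed, if $P$ has $v$ vertices, its top Borel–Moore homology has rank $v-1>n$, by Alexander duality. Tropical Poincaré duality would identify this group with a quotient of $\bigwedge^{n-1}V^*$, which has dimension $n$. The octahedron gives the fan over the edges of a cube, an example studied by Amini and Piquerez.

**A parity phenomenon.** For $1\le d\le n-1$, the cross-polytope gives the $d$-dimensional fan
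$$X_{n,d}=\{x\in\mathbb R^n:\ \max_i|x_i|\text{ is attained at least }n-d+1\text{ times}\}.$$
All its weights are 1, and it is a tropical manifold away from the origin. The cross-polytope has $g_j=\binom nj-\binom n{j-1}>0$ for $1\le j\le n/2$. So $X_{n,d}$ carries an intersection product **if and only if $d$ is even**. Smoothness in any fixed codimension therefore does not guarantee a product, even though the diagonal can always be cut out.

The failure for $F=X_{4,3}$ can be checked by hand. This fan contains the planes
$$\Pi=\{x_1=x_2,\ x_3=x_4\},\qquad \Pi'=\{x_1=-x_2,\ x_3=-x_4\},$$
and $\Pi\cdot\Pi'=4[0]$ in $\mathbb R^4$. Suppose $\Pi=GF$. At a point $q\in\Pi'\setminus\{0\}$ we have $G_qF_q=0$. Also $F_q\mid\Pi'_q$, because $F$ is smooth there. So the one-dimensional cycle $G\Pi'$ vanishes away from the origin and is therefore zero. This gives $\Pi\cdot\Pi'=F\cdot G\Pi'=0$, a contradiction.
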